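\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\renewcommand\P{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\cW{\mathcal{W}}
\newcommand\MP{\mathcal{M}}
\newcommand\eps{\varepsilon}
\newcommand\del{\partial}
\renewcommand\phi{\varphi}

\begin{document}

\title[Contracting the critical-heights quotient]{Contracting the critical-heights quotient of the moduli space of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeMarco and Pilgrim studied the space $\cT_d^*$ of connected components of the fibers of the critical heights map on the moduli space of degree $d$ polynomials, and proved that its projectivization is compact and contractible. Their argument depends on a separate theory of model surfaces and gluing. We give a short direct proof. We move critical values by lifting paths in their B\"ottcher coordinates, until those on a common equipotential curve coincide, and a pullback argument shows that only one polynomial can result. We also recover the simplicial structure on the shift locus and its relation to stable conjugacy classes.
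\end{abstract}


\maketitle

\section{Introduction}

Let $f:\C\to\C$ be a polynomial of degree $d\geq 2$. The {\em height} of a point $z$ is its escape rate
$$G_f(z)=\lim_{n\to\infty} d^{-n}\log^+|f^n(z)|.$$
In \cite{DP2}, DeMarco and Pilgrim used the heights of the critical points to decompose the moduli space $\MP_d$ of affine conjugacy classes of polynomials, and they described the topology of the quotient. This article proves their contractibility theorem from standard facts in complex analysis and dynamics. No result of \cite{DP2}, or of its companion \cite{DP1}, is assumed.

\subsection{Critical heights}
Listing the critical heights in decreasing order, with multiplicity, gives a map
$$\cG:\MP_d\to\cH_d=\{h_1\geq\cdots\geq h_{d-1}\geq0\}.$$
Write $M(f)$ and $m(f)$ for the largest and the smallest critical height. The {\em shift locus} is the set where $m>0$. Let $\cT_d^*$ be the set of connected components of fibers of $\cG$, with the quotient topology. Its {\em projectivization} $\P\cT_d^*$ is the slice $\{M=1\}$; equivalently, it is the orbit space of stretching on $\{M>0\}$ (see \S\ref{stretching}). The main theorem is the following.

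\begin{theorem}[DeMarco--Pilgrim]\label{main}
For each $d\geq2$, the space $\P\cT_d^*$ is compact and contractible.
\end{theorem}

\subsection{Conjugacy above a height}
Let $\cP_d$ be the space of monic, centered polynomials of degree $d$. For $t\geq0$, put $X_t(f)=\{G_f>t\}$. Given $f,g\in\cP_d$, we write $f\sim_t g$ if there is a conformal isomorphism $\psi:X_t(f)\to X_t(g)$ with $\psi\circ f=g\circ\psi$ and $\psi(z)/z\to1$ at infinity. Following \cite{DP1}, set
$$B(f,t)=\{g\in\cP_d: g\sim_t f\},\qquad S(f,t)=\{g\in B(f,t): m(g)\geq t\}.$$
The contraction sends $f$ at time $t$ to the set $S(f,t)$. The difficulty is to show that this set defines a single point of $\cT_d^*$.

\begin{theorem}\label{connected}
For all $f\in\cP_d$ and $t\geq0$, the set $S(f,t)$ is nonempty, compact and connected.
\end{theorem}

The proof rests on one observation. Along a path of polynomials, the dynamics above height $t$ cannot change as long as the critical orbits that start above $t$ keep their B\"ottcher coordinates and the other critical points stay at or below $t$ (Lemma \ref{frozen}). So we are free to move the low critical points. We make them escape, we raise them to height $t$, and we slide their critical values to one chosen point on each curve of height $dt$. At that stage the polynomial is a power map on each disk below the level just above $t$, and this determines it uniquely.

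\subsection{The shift locus}
Let $\cT_d$ be the space of polynomial trees of DeMarco and McMullen \cite{DM}. The prefix $\P\cS$ denotes the part of a space on which $M=1$ and $m>0$. For completeness we also prove the other two results announced in the abstract of \cite{DP2}.

\begin{theorem}[DeMarco--Pilgrim]\label{simplicial}
There are canonical, locally finite simplicial structures for which the natural maps $\P\cS\cT_d^*\to\P\cS\cT_d\to\P\cS\cH_d$ are simplicial. The open simplices of top dimension in $\P\cS\cT_d^*$ correspond bijectively to the topological conjugacy classes of structurally stable polynomials in the shift locus.
\end{theorem}

\subsection{Earlier work}
The homotopy we use is that of \cite[\S6]{DP2}, which is modeled on the contraction of the projectivized space of trees in \cite{DM}. Theorem \ref{connected}, in its version for $\MP_d$, is due to DeMarco and Pilgrim \cite{DP1}. The case $t=0$ is the main theorem of that article, and the case $t\geq M(f)$, $t>0$, is also treated in \cite{Ki, DF}. The proof in \cite{DP1} develops a Gromov--Hausdorff topology on basins of infinity, spaces of model maps between translation surfaces, and an operation that glues models into a basin. It then identifies $S(f,t)$ with a finite quotient of a product of spaces of models. All of this is replaced here by \S\S\ref{polynomials}--\ref{paths}. We never build a surface or parametrize $S(f,t)$, and the case $t=0$ is handled together with the others.

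Several ingredients are borrowed. The map $\Phi_n$ of \S\ref{lifting} appears in \cite[\S2]{DP2}, where it is used to show that $\cG$ is onto. Merging critical values by path lifting is the idea of \cite[Lemma 2.2]{DP1}, a non-dynamical statement used there to study spaces of models. Lemma \ref{frozen} is a form of the familiar motion of a basin given by B\"ottcher coordinates, and Lemma \ref{rigid} uses the pullback argument of Thurston and Sullivan. Our contribution is to carry out the merging in the dynamical parameter space itself, so that rigidity is needed for only one special configuration. The proof of Theorem \ref{simplicial} follows the outline of \cite[\S7]{DP2}, but does not need twist deformations.

\bigskip\section{Polynomials}\label{polynomials}

In this section we fix notation, recall the standard results to be used, and prove three lemmas about families of polynomials.

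\subsection{Background}\label{background}
The moduli space $\MP_d$ is the quotient of $\cP_d$ by conjugation with $(d-1)$st roots of unity. A {\em marked} polynomial is an element of $\cP_d$ with an ordering $c_1,\dots,c_{d-1}$ of its critical points. It is determined by $f(0)$ and the $c_i$, which sum to zero. So marked polynomials form a space $\cP_d^\times\simeq\C^{d-1}$, mapping properly onto $\cP_d$.

We use the following facts from \cite[\S\S1--3]{BH}. The function $G_f(z)$ is continuous in $(f,z)$, and it tends to infinity with $z$, locally uniformly in $f$. It is subharmonic in $z$, harmonic where positive, and satisfies $G_f\circ f=d\,G_f$. The function $M$ is continuous and proper on $\cP_d$. The B\"ottcher coordinate
$$\phi_f:X_{M(f)}(f)\to\{|w|>e^{M(f)}\}$$
is a conformal isomorphism, holomorphic in $(f,z)$, with $\log|\phi_f|=G_f$. It is the only germ tangent to the identity at infinity that conjugates $f$ to $w^d$. Note that $X_t(f)$ is connected, by the maximum principle, and that the critical points of $G_f$ in $X_0(f)$ are the escaping critical points of $f$ and their iterated preimages.

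From several complex variables we need two facts; see \cite[Ch.~III]{GR} and \cite[\S\S14.3, 15.1]{R}.
\begin{enumerate}
\item[(A)] The common zero set of $k$ holomorphic functions on an open subset of $\C^N$ is locally path-connected and has dimension at least $N-k$ at each of its points. Its compact components are points.
\item[(B)] A proper holomorphic map between domains in $\C^N$ is open, has finite fibers, and is a covering over the complement of a proper analytic subset.
\end{enumerate}

Finally, $\cG$ is continuous and proper because $M$ is. The monotone-light factorization theorem \cite[\S I.4]{Da} therefore says that $\cT_d^*$ is Hausdorff, that $\MP_d\to\cT_d^*$ is proper and closed, and that $\cT_d^*\to\cH_d$ has totally disconnected fibers. We write $\pi$ for the projection to $\cT_d^*$ from either $\MP_d$ or $\cP_d$.

\subsection{Lifting paths}\label{lifting}
For $n\geq1$, the function
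$$w_{i,n}(f)=\phi_f(f^n(c_i))$$
is defined and holomorphic on the open subset of $\cP_d^\times$ where $d^nG_f(c_i)>M(f)$. It satisfies $\log|w_{i,n}|=d^nG_f(c_i)$ and $w_{i,n+1}=w_{i,n}^d$. Together these functions give a map $\Phi_n=(w_{1,n},\dots,w_{d-1,n})$ from the open set $\{d^nm>M\}\subset\cP_d^\times$ to
$$\cW_n=\{w\in(\C^*)^{d-1}: d^n\min_i\log|w_i|>\max_i\log|w_i|\}.$$

\begin{lemma}\label{lift}
The map $\Phi_n$ has finite fibers. Every path in $\cW_n$ starting at $\Phi_n(g)$ has a lift starting at $g$.
\end{lemma}

\begin{proof}
Since $\Phi_n$ determines the critical heights and $M$ is proper, $\Phi_n$ is proper. So (B) applies on each component of its domain, and the fibers are compact and discrete. Path lifting is a standard consequence, which we recall. Approximate the path uniformly by paths that avoid the branch locus. By openness, these can be chosen to have lifts whose initial points tend to $g$. The lifts stay in a compact set. They are equicontinuous, for otherwise a sequence of subarcs would accumulate on a nondegenerate continuum in a fiber. Any subsequential limit is a lift of the given path.
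\end{proof}

\subsection{The relation $\sim_t$}
Suppose $f\sim_t g$. Near infinity the conjugacy $\psi$ must be $\phi_g^{-1}\circ\phi_f$, so it is unique. It satisfies $G_g\circ\psi=G_f$, and it matches the critical points of height $>t$, with their multiplicities. Hence $M\leq\max(M(f),t)$ on $B(f,t)$, and
\begin{equation}\label{heights}
\cG(g)=\max(\cG(f),t)\qquad\text{for all } g\in S(f,t),
\end{equation}
the maximum being taken in each coordinate. Also $B(f,t)\subset B(f,u)$ for $t\leq u$.

\begin{lemma}\label{closed}
Suppose $f_k\sim_{t_k}g_k$ and $(t_k,f_k,g_k)\to(t,f,g)$. Then $f\sim_t g$, and the conjugacies and their inverses converge locally uniformly. In particular, $B(f,t)$ is compact.
\end{lemma}

\begin{proof}
On any compact subset of $X_t(f)$, the conjugacies $\psi_k$ are eventually defined, and they are bounded because $G_{g_k}\circ\psi_k=G_{f_k}$. Near infinity they converge to $\phi_g^{-1}\circ\phi_f$. By Vitali's theorem they converge on $X_t(f)$ to a holomorphic map $\psi$, with $G_g\circ\psi=G_f$ and $\psi\circ f=g\circ\psi$. In the same way the maps $\psi_k^{-1}$ converge on $X_t(g)$, and their limit is inverse to $\psi$.
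\end{proof}

\begin{lemma}\label{frozen}
Let $t>0$, and let $f_s$, $0\leq s\leq1$, be a path in $\cP_d^\times$. Suppose that for each $i$, either the height of $c_i$ is at most $t$ all along the path, or $w_{i,n}(f_s)$ is defined and constant for some $n$. Then $f_s\sim_t f_0$ for all $s$.
\end{lemma}

\begin{proof}
Take one large $n$ that serves for all $i$ and satisfies $d^nt>\max_sM(f_s)$. Consider the proper holomorphic maps
$$F_s=\phi_{f_s}\circ f_s^n:X_t(f_s)\to D=\{|w|>e^{d^nt}\}.$$
If $F_s'(z)=0$, then $f_s^k(z)=c_i$ for some $i$ and some $0\leq k<n$. This $c_i$ has height $>t$, so $F_s(z)^{d^k}=w_{i,n}$ is independent of $s$. Thus the critical values of all the $F_s$ lie in one finite set $E$.

Over $[0,1]\times(D\setminus E)$, the map $(s,z)\mapsto(s,F_s(z))$ is a proper local homeomorphism, hence a covering. Homotopy lifting gives homeomorphisms
$$\psi_s:F_0^{-1}(D\setminus E)\to F_s^{-1}(D\setminus E),\qquad F_s\circ\psi_s=F_0,$$
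continuous in $s$, with $\psi_0$ the identity. They are conformal, and they extend across the finitely many punctures to isomorphisms $X_t(f_0)\to X_t(f_s)$.

Near infinity $F_s=\phi_{f_s}^{d^n}$, so $(\phi_{f_s}\circ\psi_s)/\phi_{f_0}$ is a root of unity of order dividing $d^n$. By continuity in $s$ it equals $1$. So $\psi_s$ is tangent to the identity and conjugates $f_0$ to $f_s$ near infinity. By analytic continuation it is a conjugacy on $X_t(f_0)$.
\end{proof}

\bigskip\section{Moving the low critical points}\label{paths}

In this section we prove Theorem \ref{connected}. For generic $t$, we join every element of $B(f,t)$ to one and the same polynomial, in three moves.

\subsection{Escaping}

\begin{lemma}\label{escape}
For $t>0$, every $g\in\cP_d$ is joined to the shift locus by a path in $B(g,t)$.
\end{lemma}

\begin{proof}
We may assume that $g$ has the greatest number of escaping critical points, counted with multiplicity, in its path component of $B(g,t)$. Mark its critical points, let $I$ index those that escape, and choose $n$ so that $w_{i,n}(g)$ is defined for $i\in I$. Let $O\subset\cP_d^\times$ be the open set where $w_{i,n}$ is defined for each $i\in I$ and the remaining critical points have height $<t$. Let $Y$ be the component containing $g$ of
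$$\{p\in O: w_{i,n}(p)=w_{i,n}(g)\text{ for all }i\in I\}.$$
By (A), $Y$ is path-connected, so it lies in $B(g,t)$ by Lemma \ref{frozen}. By the choice of $g$, the critical points not indexed by $I$ have height $0$ throughout $Y$. Thus all critical heights are constant on $Y$. The marked polynomials with these heights form a compact subset of $O$, and $Y$ is closed in $O$. So $Y$ is compact, and (A) gives $0=\dim Y\geq d-1-|I|$. Hence every critical point of $g$ escapes.
\end{proof}

\subsection{Raising}

\begin{lemma}\label{raise}
For $t>0$, every $g$ in the shift locus is joined to $S(g,t)$ by a path in $B(g,t)$ along which $m$ does not decrease.
\end{lemma}

\begin{proof}
Mark $g$ and choose $n$ with $d^nm(g)>M(g)$. For $0\leq s\leq t$, let $w_i(s)$ have the same argument as $w_{i,n}(g)$, and let
$$\log|w_i(s)|=d^n\max(G_g(c_i),s).$$
This is a path in $\cW_n$ starting at $\Phi_n(g)$. Lift it by Lemma \ref{lift}. The lift stays in $B(g,t)$ by Lemma \ref{frozen}, and $m=\max(m(g),s)$ along it.
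\end{proof}

\subsection{Gathering}
Fix $f$. Call $t>0$ {\em generic} if no critical point of $f$ has height $d^kt$ with $k\geq1$. The other positive values of $t$ accumulate only at $0$. For generic $t$, the level set
$$L=\{G_f=dt\}$$
contains no critical point of $G_f$, so it is a finite union of disjoint analytic Jordan curves. Choose one point on each curve, and call the resulting set $Z$.

For $g\in S(f,t)$, let $\psi_g:X_t(f)\to X_t(g)$ be the conjugacy. We say that $g$ is {\em gathered} if $g(c)\in\psi_g(Z)$ for every critical point $c$ of height $t$.

\begin{lemma}\label{gather}
For generic $t$, every $g\in S(f,t)$ is joined to a gathered polynomial by a path in $S(f,t)$.
\end{lemma}

\begin{proof}
Choose $n$ with $d^nt>\max(M(f),t)$. By genericity, $F=\phi_f\circ f^{n-1}$ has no critical point on $L$. If $p\in S(f,t)$ is marked and its critical point $c_i$ has height $t$, put
$$v_i(p)=\psi_p^{-1}(p(c_i))\in L.$$
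Since $\psi_p$ is a conjugacy that respects B\"ottcher coordinates, $F(v_i(p))=w_{i,n}(p)$.

Mark $g$. For each $c_i$ of height $t$, choose a path $\gamma_i$ in $L$ from $v_i(g)$ to $Z$, and put $w_i(s)=F(\gamma_i(s))$. For the other indices put $w_i(s)=w_{i,n}(g)$. The moduli $|w_i(s)|$ are constant, so this is a path in $\cW_n$. Lift it to a path $g_s$ starting at $g$. The critical heights of $g_s$ are constant, so $g_s\in S(f,t)$ by Lemma \ref{frozen}.

By Lemma \ref{closed}, $v_i(g_s)$ is continuous in $s$. The paths $v_i(g_s)$ and $\gamma_i(s)$ start at the same point and have the same image under $F$, which is locally injective on $L$. So they coincide, and the endpoint of $g_s$ is gathered.
\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{rigid}
For generic $t$, at most one element of $S(f,t)$ is gathered.
\end{lemma}

\begin{proof}
Let $g_0$ and $g_1$ be gathered, and put $\psi=\psi_{g_1}\circ\psi_{g_0}^{-1}$. Choose $u\in(t,dt)$ so close to $t$ that $G_f$ has no critical value in $(t,u]\cup[dt,du]$. For $g=g_0$ or $g_1$, the maximum principle shows that the components of $\{G_g\leq u\}$ and of $\{G_g\leq du\}$ are closed disks with analytic boundary. Each disk $V$ of the second kind contains exactly one curve of height $dt$, and hence exactly one point $z_V$ of $\psi_g(Z)$. Each disk $U$ of the first kind is a branched cover of some $V$ under $g$. The critical points in $U$ have height $t$, and $g$ is gathered, so this cover is branched at most over $z_V$. It is therefore topologically a power map $z\mapsto z^k$, with $z_V$ corresponding to $0$.

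Call a quasiconformal homeomorphism of $\C$ {\em admissible} if it equals $\psi$ on $\{G_{g_0}\geq u\}$. An admissible map $\chi_0$ exists: extend $\psi$ over each of the finitely many disks $U$ by a diffeomorphism.

We claim that each admissible $\chi$ has an admissible lift $\chi'$, meaning that
$$g_1\circ\chi'=\chi\circ g_0.$$
Put $\chi'=\psi$ on $\{G_{g_0}\geq u\}$, where the equation holds. Let $g_0:U\to V$ be one of the covers above. The corresponding cover for $g_1$ is $\chi(U)\to\chi(V)$, and $\chi(z_V)=\psi(z_V)$ is the chosen point of $\chi(V)$. Both covers are power maps, and $\psi|\del U$ is a homeomorphism lifting $\chi|\del V$. This boundary lift extends to a homeomorphism $U\to\chi(U)$ lifting $\chi|V$, because a punctured disk deformation retracts to its boundary circle. This defines $\chi'$. Since $g_0$ and $g_1$ are holomorphic, $\chi'$ is quasiconformal with the same maximal dilatation as $\chi$, and the claim follows.

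Lifting repeatedly gives uniformly quasiconformal admissible maps $\chi_k$, with $\chi_k$ conformal on $X_{u/d^k}(g_0)$. A subsequence converges to a quasiconformal map that is conformal on the basin $X_0(g_0)$. All critical points of $g_0$ escape, so $g_0$ is hyperbolic and the complement of its basin is its Julia set, which has area zero \cite[\S V.2]{CG}. By Weyl's lemma the limit is affine. It agrees with $\psi$ near infinity, so it is a translation conjugating $g_0$ to $g_1$. Both polynomials are monic and centered, so $g_0=g_1$.
\end{proof}

\subsection{Proof of Theorem \ref{connected}}
Fix $t\geq0$. For generic $u>t$, consider the compact set
$$K_u=\{g\in B(f,u): m(g)\geq t\}\supset S(f,u).$$
Lemmas \ref{escape}, \ref{raise} and \ref{gather}, applied at height $u$, join every element of $B(f,u)$ to a gathered element of $S(f,u)$. In particular, $K_u$ is nonempty. A path that starts in $K_u$ remains in $K_u$: the first move is needed only if $m(g)=0$, in which case $t=0$; the second does not decrease $m$; and the third stays in $S(f,u)$. By Lemma \ref{rigid}, all these paths have the same endpoint. So $K_u$ is connected.

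As $u$ decreases to $t$ through generic values, the sets $K_u$ decrease, and by Lemma \ref{closed} their intersection is $S(f,t)$. A nested intersection of nonempty compact connected sets is nonempty, compact and connected.
\qed

\bigskip\section{The contraction}

In this section we deduce the main theorem.

\subsection{Proof of Theorem \ref{main}}
The set $P=\{f\in\cP_d:M(f)=1\}$ is compact because $M$ is proper. So $\P\cT_d^*=\pi(P)$ is compact.

Let $f\in P$ and $0\leq t\leq1$. By Theorem \ref{connected} and equation \eqref{heights}, $S(f,t)$ is a nonempty connected subset of $P$ on which $\cG$ is constant. It therefore projects to a single point
$$R(t,f)=\pi(S(f,t))\in\P\cT_d^*.$$
The map $R$ is continuous. Indeed, let $(t_k,f_k)\to(t,f)$ and choose $g_k\in S(f_k,t_k)$. The $g_k$ lie in the compact set $P$, and all their accumulation points lie in $S(f,t)$ by Lemma \ref{closed}. Hence $\pi(g_k)\to R(t,f)$.

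Conjugating $f$ by a $(d-1)$st root of unity conjugates $S(f,t)$ in the same way. So $R(t,\cdot)$ is a continuous map on the slice $\{M=1\}$ of $\MP_d$. By \eqref{heights}, it carries each component of a fiber of $\cG$ to a connected subset of a fiber of $\cT_d^*\to\cH_d$, that is, to a point. The surjection $[0,1]\times P\to[0,1]\times\P\cT_d^*$ is a quotient map, since both spaces are compact and Hausdorff. Thus $R$ descends to a homotopy
$$[0,1]\times\P\cT_d^*\to\P\cT_d^*.$$
At time $0$ it is the identity, because $f\in S(f,0)$. At time $1$ it is constant, because $\phi_g^{-1}\circ\phi_f$ shows that $f\sim_1g$ for all $f,g\in P$.
\qed

\bigskip\section{Stretching and the simplicial structure}

In this section we identify $\P\cT_d^*$ with an orbit space and prove Theorem \ref{simplicial}. Nothing here was used in the proof of Theorem \ref{main}.

\subsection{Stretching}\label{stretching}
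Let $\Theta$ be the group of increasing homeomorphisms $\theta$ of $[0,\infty)$ that commute with multiplication by $d$ and are piecewise linear on $[1,d]$. Given $f$ and $\theta$, put
$$\mu=\frac{\theta'(G_f)-1}{\theta'(G_f)+1}\cdot\frac{\bar\del G_f}{\del G_f}$$
on $X_0(f)$, and $\mu=0$ elsewhere. This Beltrami coefficient is $f$-invariant, so a quasiconformal map $\chi$ with coefficient $\mu$ conjugates $f$ to a polynomial $\theta\cdot f$. In local coordinates $x+iy$ on the basin, with $x$ the height, $\chi$ has the form $\theta(x)+iy$. In particular,
$$G_{\theta\cdot f}\circ\chi=\theta\circ G_f.$$
We obtain an action of $\Theta$ on $\MP_d$, the usual stretching of subannuli \cite{BH, McS}. It covers the coordinatewise action on $\cH_d$.

\begin{lemma}\label{stretch}
The action of $\Theta$ descends to $\cT_d^*$. It is jointly continuous in $\theta$ and the point of $\cT_d^*$ when the break points of $\theta$ are confined to a fixed finite subset of $[1,d]$.
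\end{lemma}

\begin{proof}
Let $(\theta_k,f_k)\to(\theta,f)$, with break points as stated, and normalize the maps $\chi_k$ to fix $0$ and $1$. They are uniformly quasiconformal, so any subsequence has a further subsequence converging to a quasiconformal conjugacy $\tilde\chi$ from $f$ to a polynomial $g=\lim\theta_k\cdot f_k$. On $X_0(f)$ we have $\mu_k\to\mu$ almost everywhere, so $\tilde\chi$ has Beltrami coefficient $\mu$ there \cite[\S IV.5]{LV}. Thus $g$ and $\theta\cdot f$ are conformally conjugate on their basins. After affine normalization, both lie in $S(\theta\cdot f,0)$, and Theorem \ref{connected} gives $\pi(g)=\pi(\theta\cdot f)$.

So $\pi(\theta\cdot f)$ is continuous in $(\theta,f)$. For fixed $\theta$ it is constant on each component of a fiber of $\cG$, since $\cT_d^*\to\cH_d$ has totally disconnected fibers. As $\pi$ is proper, the lemma follows.
\end{proof}

Taking $\theta(x)=sx$ gives an equivariant homeomorphism
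\begin{equation}\label{cone}
\R_+\times\P\cT_d^*\simeq\{q\in\cT_d^*:M(q)>0\}.
\end{equation}
Hence the slice $\P\cT_d^*$ is the orbit space of stretching.

\subsection{Simplices of heights}
We use the term {\em simplicial structure} in the sense in which it is established in \cite[\S7]{DP2}: a partition into open simplices, each extending to an embedded closed simplex whose faces belong to the partition. A simplex is not required to be determined by its vertices; the barycentric subdivision has that property.

The hyperplanes $h_i=d^kh_j$, $k\in\Z$, cut $\P\cS\cH_d$ into a locally finite family of cells. To describe the cell $\sigma$ containing $h$, write
$$h_i=d^{-k_i}\,y_{a(i)},\qquad 1=y_1<\cdots<y_r<d,$$
with $k_i\in\Z$ and with every $y_a$ occurring. The cell is traced out by varying the $y_a$ subject to these inequalities. So it is an open simplex of dimension $r-1$, and its faces are cells. For $x\in\sigma$, let $\theta_x\in\Theta$ send each $y_a(h)$ to $y_a(x)$, and be linear on the complementary intervals of $[1,d]$. Then $\theta_x$ depends continuously on $x$, fixes $1$, and takes $h$ to $x$.

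\subsection{Finite fibers}
The marked polynomials with given positive heights form the preimage of a torus under some $\Phi_n$. By Lemma \ref{lift}, every path component of this set meets one fixed finite fiber of $\Phi_n$. Hence $\P\cS\cT_d^*\to\P\cS\cH_d$ has finite fibers.

The tree of $f$ is the space of components of level sets of $G_f$, with the induced dynamics and height function. We use two results of \cite{DM}. First, the map sending $f$ to its tree is a continuous proper surjection from $\{M>0\}$ to the Hausdorff space of nontrivial trees \cite[Theorem 1.4]{DM}. Second, a tree with $m>0$ is determined by the dynamics and local degrees on its part of height at least $m$ \cite[Theorem 5.7]{DM}. Once the critical heights are fixed, that part is a finite tree of bounded size together with a ray, so there are finitely many possibilities. It follows that $\P\cS\cT_d\to\P\cS\cH_d$ has finite fibers too. The tree is therefore constant on components of fibers of $\cG$ in the shift locus, and we get a continuous surjection $\P\cS\cT_d^*\to\P\cS\cT_d$. It commutes with the elements $\theta\in\Theta$ that fix $1$, where $\theta$ acts on a tree by postcomposing the height function.

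\subsection{Proof of Theorem \ref{simplicial}}
Let $Y$ be $\P\cS\cT_d^*$ or $\P\cS\cT_d$, and let $p:Y\to\P\cS\cH_d$ be the projection. It is proper, with finite fibers. Fix a cell $\sigma$ and a point $h\in\sigma$. By Lemma \ref{stretch}, each $q\in p^{-1}(h)$ gives a continuous section $s_q(x)=\theta_x\cdot q$ over $\sigma$. Since $\theta_x$ is a bijection from $p^{-1}(h)$ to $p^{-1}(x)$, the images of these sections partition $p^{-1}(\sigma)$. They are finite in number, connected, and closed in $p^{-1}(\sigma)$, so they are its components. We take them as the open simplices of $Y$.

For $x\in\overline\sigma$, the cluster set of $s_q$ at $x$ is
$$\bigcap_{\eps>0}\overline{s_q\big(\{x'\in\sigma:|x'-x|<\eps\}\big)}.$$
By convexity of $\sigma$ and properness of $p$, this is a nested intersection of continua. It lies in the finite set $p^{-1}(x)$, so it is a point. Thus $s_q$ extends to a continuous section over $\overline\sigma$, which is an embedding. Over each open face the extension is again a section, so its image is one of our open simplices. This gives a locally finite simplicial structure on $Y$. Both projections are simplicial, because they carry sections to sections.

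Finally, let $\cU\subset\MP_d$ be the part of the shift locus where $h_i\neq d^kh_j$ for all $i\neq j$ and $k\in\Z$. As in \cite{DP2}, we use the following consequence of the stability theory of McMullen and Sullivan \cite[\S\S6--8]{McS}: the topological conjugacy classes of structurally stable polynomials in the shift locus are the components of $\cU$. (Conjugacies are understood to preserve orientation.) The map $\pi:\MP_d\to\cT_d^*$ is closed with connected fibers, and $\cU$ is a union of fibers. So the components of $\cU$ correspond bijectively to those of $\pi(\cU)$. By \eqref{cone}, $\pi(\cU)$ is the product of $\R_+$ with the union of the open $(d-2)$-simplices of $\P\cS\cT_d^*$, and these simplices are the components of their union.
\qed

\bigskip
\begin{thebibliography}{McS}

\bibitem[BH]{BH}
B.~Branner and J.~H. Hubbard.
\newblock The iteration of cubic polynomials. I. The global topology of parameter space.
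\newblock {\em Acta Math.} {\bf 160}(1988), 143--206.

\bibitem[CG]{CG}
L.~Carleson and T.~W. Gamelin.
\newblock {\em Complex dynamics}.
\newblock Springer-Verlag, New York, 1993.

\bibitem[Da]{Da}
R.~J. Daverman.
\newblock {\em Decompositions of manifolds}.
\newblock AMS Chelsea Publishing, Providence, RI, 2007.

\bibitem[DM]{DM}
L.~DeMarco and C.~McMullen.
\newblock Trees and the dynamics of polynomials.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 41}(2008), 337--383.

\bibitem[DP1]{DP1}
L.~DeMarco and K.~Pilgrim.
\newblock Polynomial basins of infinity.
\newblock {\em Geom. Funct. Anal.} {\bf 21}(2011), 920--950. arXiv:0908.0380.

\bibitem[DP2]{DP2}
L.~DeMarco and K.~Pilgrim.
\newblock Critical heights on the moduli space of polynomials.
\newblock {\em Adv. Math.} {\bf 226}(2011), 350--372. arXiv:0912.0505.

\bibitem[DF]{DF}
R.~Dujardin and C.~Favre.
\newblock Distribution of rational maps with a preperiodic critical point.
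\newblock {\em Amer. J. Math.} {\bf 130}(2008), 979--1032.

\bibitem[GR]{GR}
R.~C. Gunning and H.~Rossi.
\newblock {\em Analytic functions of several complex variables}.
\newblock Prentice-Hall, Englewood Cliffs, NJ, 1965.

\bibitem[Ki]{Ki}
J.~Kiwi.
\newblock Combinatorial continuity in complex polynomial dynamics.
\newblock {\em Proc. London Math. Soc. (3)} {\bf 91}(2005), 215--248.

\bibitem[LV]{LV}
O.~Lehto and K.~I. Virtanen.
\newblock {\em Quasiconformal mappings in the plane}.
\newblock Second edition, Springer-Verlag, New York, 1973.

\bibitem[McS]{McS}
C.~T. McMullen and D.~P. Sullivan.
\newblock Quasiconformal homeomorphisms and dynamics. III. The Teichm\"uller space of a holomorphic dynamical system.
\newblock {\em Adv. Math.} {\bf 135}(1998), 351--395.

\bibitem[R]{R}
W.~Rudin.
\newblock {\em Function theory in the unit ball of $\C^n$}.
\newblock Springer-Verlag, New York, 1980.

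\end{thebibliography}

\end{document}
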